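# A coupling-free proof of Jerrum's theorem on approximating one Markov chain by another

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jerrum determined how accurately a Markov kernel must be simulated, in a parametrised Prohorov metric, for the simulated chain to approach the intended stationary distribution. His proof builds a coupled process by repeated use of Strassen's theorem. We prove the theorem, with the same constants in all three regimes, directly from the definition of the metric. The proof consists of one integration over level sets and a short induction, and it does not need separability. A small change to it removes a logarithmic factor in the first regime.

## 1. The theorem

Let $(\Omega,d)$ be a metric space with at least two points, and fix $\lambda\ge0$. For $A\subseteq\Omega$ and $r\geq 0$, let $A^r$ be the closed set $\{y:d(y,A)\le r\}$, with $\emptyset^r=\emptyset$. For Borel probability measures $\mu,\nu$, put

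$$
\rho(\mu,\nu)=\inf\{r\ge 0:\ \mu(A)\le\nu(A^{\lambda r})+r\ \text{ for all closed }A\},
$$

and let $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$ be the total variation distance. Clearly $\rho(\mu,\nu)\le\|\mu-\nu\|\le1$. The triangle inequality for $\rho$ follows from $(A^r)^q\subseteq A^{r+q}$.

Let $P$ be a Markov kernel on $\Omega$, and let $\widehat P$ be a Markov kernel on a subset $\widehat\Omega\subseteq\Omega$. A measure on $\widehat\Omega$ is regarded as a measure on $\Omega$ through $\mu(A)=\mu(A\cap\widehat\Omega)$. For a kernel $K$, write $K_x=K(x,\cdot)$ and $\mu K=\int K_x\,\mu(dx)$. Set

$$
\omega_t=\sup_{y,y'\in\Omega}\|P^t_y-P^t_{y'}\|,\qquad \tau_1=\min\{t:\omega_t\le e^{-1}\}.
$$

**Theorem** (Jerrum [4, Theorem 2]). *Suppose that, for some $C,\delta\ge0$:*

1. *$\rho(\widehat P_x,P_x)\le\delta$ for all $x\in\widehat\Omega$;*
2. *$\rho(P_x,P_y)\le C\,d(x,y)$ for all $x,y\in\Omega$;*
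3. *$P$ has stationary distribution $\pi$, and $\tau_1<\infty$.*

*Let $0<\varepsilon<1$, $\theta=\lambda C$ and $T=\lceil\tau_1\ln(2e/\varepsilon)\rceil$. If*

$$
\delta\le
\begin{cases}
\dfrac{(1-\theta)\varepsilon}{2T} & \text{when }\theta<1,\\[2ex]
\dfrac{\varepsilon}{T(T+1)} & \text{when }\theta=1,\\[2ex]
\dfrac{(\theta-1)^2\varepsilon}{2\theta^{T+1}} & \text{when }\theta>1,
\end{cases}
\tag{1}
$$

*then $\rho(\widehat P^t_x,\pi)\le\varepsilon$ for all $x\in\widehat\Omega$ and all $t\ge T$.*

The conclusion is trivial if $\varepsilon\ge1$ or if $\Omega$ is a single point.

## 2. Previous work and what is new

The only earlier proof I know is Jerrum's. It assumes that $\Omega$ is separable and rests on Strassen's theorem [9], which turns a Prohorov bound into a coupling. The one-step couplings are chained into a joint process. Two quantities are then tracked: a bound on the distance between the chains, and the probability that this bound fails. On an uncountable space, the chaining also requires the couplings to be chosen measurably in the pair of current states, a point left implicit in [4].

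Later perturbation bounds include those of Mitrophanov [5] in total variation and of Rudolf and Schweizer [6] in Wasserstein distance; see the survey [7]. They do not directly give the theorem. The total variation distance between $\widehat P_x$ and $P_x$ may equal $1$, and the general conversion from Wasserstein to Prohorov distance loses a square root.

**What is new** is a proof in which the theorem follows from the single inequality (5) below, by induction on the *first* step of the chains. It needs no Strassen theorem, no joint process, no measurable selection and no separability. The induction involves only $\rho$, so distance and failure probability are not tracked separately. Nothing beyond basic integration is quoted. Section 4, which is not needed for the theorem, improves the condition on $\delta$ when $\theta<1$.

**Borrowed ideas.** Integration over level sets is a classical way to use a Prohorov bound [3, Chapter 3]. Coupling-free composition arguments appear in the work of Sato on differential privacy [8, §2.2] and of Bian and Abate on approximate bisimulation [1]. The lemma below is a metric version of Sato's composition rule, proved here from scratch. From [4] I keep the one-step estimate (4) and the idea of comparing the chains over the last $T$ steps only.

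## 3. The proof

**Lemma.** *Let $K$ and $L$ be Markov kernels on $\widehat\Omega$ and $\Omega$ respectively, and let $a,b\ge0$. If*

$$
\rho(K_x,L_y)\le a+b\,d(x,y)\qquad\text{for all }x\in\widehat\Omega,\ y\in\Omega,
$$

*then, for all probability measures $\mu$ on $\widehat\Omega$ and $\nu$ on $\Omega$,*

$$
\rho(\mu K,\nu L)\le a+(1+\lambda b)\,\rho(\mu,\nu).
$$

*Proof.* Fix $r>\rho(\mu,\nu)$, $q>a+\lambda br$ and a closed set $A$. Put

$$
f(x)=K_x(A)-q,\qquad g(y)=L_y(A^{\lambda q}).
$$

For a real number $u$, let $B=\{f>u\}$. If $y\in B^{\lambda r}$, then some $x\in B$ satisfies $a+b\,d(x,y)<q$. For this $x$ we have $\rho(K_x,L_y)<q$, so $g(y)\ge f(x)>u$. Thus

$$
B^{\lambda r}\subseteq\{g>u\}. \tag{2}
$$

Since $\overline B^{\,\lambda r}=B^{\lambda r}$, the choice of $r$ gives $\mu(f>u)\le\mu(\overline B)\le\nu(g>u)+r$. As $f\le1$ and $0\le g\le1$, integration yields

$$
\int f\,d\mu\ \le\int_0^1\mu(f>u)\,du\ \le\int_0^1\nu(g>u)\,du+r\ =\int g\,d\nu+r. \tag{3}
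$$

This says that $\mu K(A)\le\nu L(A^{\lambda q})+q+r$. Hence $\rho(\mu K,\nu L)\le q+r$. Take the infimum over $q$ and $r$. ∎

**Proof of the theorem.**

*Step 1: accumulated error.* Hypotheses 1 and 2 and the triangle inequality give

$$
\rho(\widehat P_x,P_y)\le\delta+C\,d(x,y)\qquad(x\in\widehat\Omega,\ y\in\Omega). \tag{4}
$$

Let $s_t=1+\theta+\dots+\theta^t$ and $S_t=s_0+\dots+s_{t-1}$. We claim that, for all $t\ge0$ and all probability measures $\mu$ on $\widehat\Omega$ and $\nu$ on $\Omega$,

$$
\rho(\mu\widehat P^t,\nu P^t)\le\delta S_t+s_t\,\rho(\mu,\nu). \tag{5}
$$

This is trivial for $t=0$, where $S_0=0$ and $s_0=1$. If it holds for $t$, apply it to the measures $\widehat P_x$ and $P_y$ and use (4):

$$
\rho(\widehat P_x^{t+1},P_y^{t+1})\le\delta S_{t+1}+Cs_t\,d(x,y).
$$

The lemma, with $K=\widehat P^{t+1}$ and $L=P^{t+1}$, now gives (5) for $t+1$, because $1+\lambda Cs_t=s_{t+1}$.

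*Step 2: mixing.* This step is standard. Writing a bounded measurable function as $h=\inf h+\int_{\inf h}^{\sup h}\mathbf 1_{\{h>u\}}\,du$ shows that $P^k$ multiplies the oscillation $\sup h-\inf h$ by at most $\omega_k$. Taking $h=P^l(\cdot,A)$ gives $\omega_{k+l}\le\omega_k\omega_l$. Both $\mu P^t(A)$ and $\pi(A)=\pi P^t(A)$ are averages of $P^t(\cdot,A)$, so for every probability measure $\mu$,

$$
\|\mu P^t-\pi\|\le\omega_t\le e^{-\lfloor t/\tau_1\rfloor}. \tag{6}
$$

For $t\ge T$ this is at most $e^{1-T/\tau_1}\le\varepsilon/2$.

*Step 3: conclusion.* Given $x\in\widehat\Omega$ and $t\ge T$, take $\mu=\nu=\widehat P_x^{t-T}$. By (5) and (6),

$$
\rho(\widehat P_x^t,\pi)\le\rho(\mu\widehat P^T,\mu P^T)+\|\mu P^T-\pi\|\le\delta S_T+\varepsilon/2.
$$

According as $\theta<1$, $\theta=1$ or $\theta>1$, the number $s_k$ is at most $1/(1-\theta)$, $k+1$ or $\theta^{k+1}/(\theta-1)$. Summing over $k<T$ bounds $S_T$ by

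$$
\frac{T}{1-\theta},\qquad\frac{T(T+1)}2\qquad\text{or}\qquad\frac{\theta^{T+1}}{(\theta-1)^2},
$$

respectively. In each case (1) gives $\delta S_T\le\varepsilon/2$. ∎

**Remark.** The direction of the induction matters. Applying the lemma to the *last* step, with $K=\widehat P$ and $L=P$, multiplies the error bound by $1+\theta$ at each step. That bound is exponential for every $\theta>0$. (Relatedly, Desharnais and Sokolova [2] show that the Prohorov lifting, unlike the Kantorovich lifting, does not yield a monad.) Splitting off the *first* step gives the recursion $s\mapsto1+\theta s$ in place of $s\mapsto(1+\theta)s$. Its three growth rates are Jerrum's three regimes.

## 4. A by-product: removing the logarithm when $\theta<1$

The following is a Prohorov analogue of the time-uniform bounds in [5, 6].

**Proposition.** *Assume hypotheses 1–3 and $\theta<1$. Then, for all $x\in\widehat\Omega$ and $t\ge0$,*

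$$
\rho(\widehat P_x^t,P_x^t)\le\frac{e}{e-1}\cdot\frac{\tau_1\delta}{1-\theta}.
$$

*Consequently, the conclusion of the theorem holds whenever $\delta\le(1-\theta)\varepsilon/(3.2\,\tau_1)$.*

Since $2T\ge2\tau_1\ln(2e/\varepsilon)>3.2\,\tau_1$, this condition is weaker than (1) for every $\varepsilon\in(0,1)$, by a factor of order $\ln(2e/\varepsilon)$.

*Proof.* In the proof of the lemma, put $m=\inf g$, $M=\sup g$ and $\omega=\sup_{y,y'}\|L_y-L_{y'}\|$. Then $M-m\le\omega$, and (2) with $u=M$ shows that $f\le M$. We may therefore replace (3) by

$$
\int f\,d\mu\le m+\int_m^M\mu(f>u)\,du\le m+\int_m^M\nu(g>u)\,du+\omega r=\int g\,d\nu+\omega r.
$$

So the lemma holds with $\omega+\lambda b$ in place of $1+\lambda b$.

The induction in Step 1 then proves (5) with $s_t$ redefined by

$$
s_0=\omega_0=1,\qquad s_{t+1}=\omega_{t+1}+\theta s_t,
$$

and with $S_t=s_0+\dots+s_{t-1}$ as before. Now $s_t=\sum_{j=0}^t\omega_j\theta^{t-j}$, so (6) gives

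$$
S_t\le\frac1{1-\theta}\sum_{j\ge0}\omega_j\le\frac{\tau_1}{(1-\theta)(1-e^{-1})}.
$$

Taking $\mu=\nu$ to be the point mass at $x$ in (5) proves the first assertion. The second follows from (6) and the triangle inequality, since $e/(e-1)<1.6$. ∎
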